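\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\YM}{A_{\text{YM}}}

\title{Massless Three-Point Amplitudes and Affine Fusion Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
From Lorentz invariance alone we determine the 3-point amplitudes of massless particles of finite spin in every dimension $D\geq5$. The particles may be bosons or fermions of any symmetry type, and parity need not be conserved. The number of amplitudes of order $N$ in the momenta is a fusion coefficient of the affine algebra $\widehat{so}(D-2)$ at level $N$, so it is given by the Verlinde formula. We prove that each amplitude is a polynomial in the momenta and in the polarizations of the usual gauge potentials. The mismatch between local and Lorentz invariant amplitudes found in 4 dimensions is therefore absent in all higher dimensions. We also obtain the ring of gauge invariant polynomials in any number of polarization vectors. Its part of degree $N$ is given explicitly by invariant tensors of $O(N)$.
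\end{abstract}

\section{Introduction}

Lorentz invariance leaves massless particles very few ways to interact. Charge conservation and the equivalence principle both follow from it~\cite{Weinberg}, and any search for theories beyond Yang--Mills theory and gravity begins with a list of the allowed cubic couplings. In 4 dimensions this list was obtained on the light cone~\cite{BBB} and later with helicity spinors~\cite{BC}. For totally symmetric fields in any dimension it was found by Metsaev~\cite{M05,M07}, and the covariant construction begun in~\cite{BBvD} was completed in~\cite{MMR,ST}.

Less is known about mixed symmetry, which is the typical case for $D\geq6$. Metsaev gave generating functions of parity-even vertices in any dimension~\cite{M05,M07,M12}, and complete lists for massless bosons in $D=5,6$~\cite{M05}. The couplings of differential forms were classified in~\cite{HK}, and vertices for diagrams with several columns were recently studied in~\cite{Resh}. Kravchuk and Simmons-Duffin~\cite{KSD} counted tensor structures for arbitrary representations by means of the stabilizer of the kinematics. They deferred the case of three conserved currents, which corresponds to three massless particles. We know of no earlier formula for the number of amplitudes of a general triple in $D\geq7$.

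Sun, Xu and Cheung~\cite{SXC} approached the problem through on-shell gauge invariance. They treated parity-even amplitudes of bosons with the two polarization vectors per particle available in 4 dimensions. Apart from self contractions, their ring is generated by $e_i\cdot p_j$, by the Yang--Mills amplitudes $\YM$ and by three invariants $\beta_i$. They also recovered the fact that some Lorentz invariant amplitudes in 4 dimensions have no local covariant form~\cite{CJM,PS}.

Here we solve the problem for all $D\geq5$. Label the particles by highest weights $\lambda,\mu,\nu$ of $so(D-2)$. Let $n_N(\lambda,\mu,\nu)$ be the number of independent amplitudes of degree $N$, where a momentum has degree $1$ and a Dirac spinor has degree $\frac12$. Thus $N$ is the number of derivatives for three bosons, and exceeds it by one when there are two fermions. Define
\begin{equation}\label{sigma}
L(\lambda)=\lambda_1+|\lambda_2|,\qquad
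\sigma(\lambda)=(N-\lambda_1,\lambda_2,\dots,\lambda_{\ell-1},\pm\lambda_\ell),
\end{equation}
where $\ell$ is the rank and the lower sign applies for even $D$. For $D=5$ these mean $L=\lambda_1$ and $\sigma(\lambda)=N-\lambda_1$. We have three results.

\medskip\noindent
\textbf{(A)} There is no amplitude unless $L(\lambda),L(\mu),L(\nu)\leq N$. When these bounds hold,
\begin{equation}\label{main}
\boxed{\,n_N(\lambda,\mu,\nu)=\mathcal N^{(N)}_{\lambda\,\mu\,\sigma(\nu)}
=\sum_{L(\kappa)\leq N}(-1)^{2\kappa_1}\,
\frac{S_{\lambda\kappa}S_{\mu\kappa}S_{\nu\kappa}}{S_{0\kappa}}\,}
\end{equation}
Here $\mathcal N^{(N)}$ is the number of 3-point conformal blocks of $\widehat{so}(D-2)$ at level $N$, and $S$ is the modular matrix. As usual $\widehat{so}(3)_N=\widehat{su}(2)_{2N}$ and $\widehat{so}(4)_N=\widehat{su}(2)_N\oplus\widehat{su}(2)_N$.

\medskip\noindent
\textbf{(B)} Every one of these amplitudes is a covariant polynomial in the momenta and the polarization tensors. Hence (\ref{main}) also counts the local gauge invariant amplitudes, with all Schouten identities and parity-odd structures taken into account.

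\medskip\noindent
\textbf{(C)} For bosons, the gauge invariant polynomials in unconstrained scalar products that have degree $N$ and type $(\lambda,\mu,\nu)$ form the space
\begin{equation}\label{ON}
\big(U_{\lambda'}\otimes U_{\mu'}\otimes U_{\nu'}\otimes\det\big)^{O(N)} ,
\end{equation}
where $U_{\lambda'}$ consists of the traceless $O(N)$ tensors with the transposed diagram. They are given explicitly by (\ref{explicit}), and for large $D$ they are all the amplitudes.

\medskip
The proof of (A) uses a description of conformal blocks due to Feigin, Schechtman and Varchenko~\cite{FSV}, and that of (C) uses classical invariant theory~\cite{Weyl,Howe}. For symmetric fields, and for bosons in $D=5,6$, the counting is Metsaev's. To our knowledge the relation to fusion rules and the general statements (A)--(C) are new.

Section~\ref{sec:pol} reduces Lorentz and gauge invariance to linear equations. Section~\ref{sec:amp} solves them and determines the polynomial ring. Section~\ref{sec:ex} contains examples and Section~\ref{sec:con} a discussion. The proof of (B) is in the Appendix.

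\section{Polarizations and Little Group Constraints}\label{sec:pol}

Momenta are complex, the Lorentz group is $\mathrm{Spin}(D,\C)$, and $D\geq5$. For a null momentum $p\neq0$ the transverse space $T_p=p^\perp/\C p$ has dimension $D-2$. The little group acts on it through $\g=so(D-2)$, of rank $\ell=\lfloor (D-2)/2\rfloor$. The states of a particle form a finite dimensional irreducible module $R_\lambda$ with $\lambda_1\geq\dots\geq\lambda_{\ell-1}\geq|\lambda_\ell|$. The entries are integers for a boson and half-odd integers for a fermion, and $\lambda_\ell\geq0$ for odd $D$.

Consider the Young diagram with rows $\lfloor|\lambda_a|\rfloor$. It has $r\leq\ell$ rows and columns of heights $c_j$. The polarizations of the usual gauge potential are linear combinations of
\begin{equation}\label{pol}
\epsilon=\bigotimes_j\,(e^1\wedge\dots\wedge e^{c_j})\ \ [\otimes\, u],\qquad
p\cdot e^a=e^a\cdot e^b=0,\quad (\gamma\cdot p)\,u=0,
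\end{equation}
where the Dirac spinor $u$ is present for a fermion. A gauge transformation is
\begin{equation}\label{gauge}
e^a\to e^a+\xi^a p ,
\end{equation}
so a gauge invariant quantity depends only on the image of $\epsilon$ among the tensors (or spinor-tensors) on $T_p$. The span of these images contains $R_\lambda$. It may also contain the opposite chirality and $\gamma$-traces, so we fix a $\g$-equivariant projection $\pi$ of all such tensors onto $R_\lambda$.

Let $p_1+p_2+p_3=0$ and $p_i^2=0$, with the momenta not collinear. An \emph{amplitude} is a Lorentz invariant assignment of a linear form $A$ on $R_\lambda\otimes R_\mu\otimes R_\nu$ to each such configuration. We call it \emph{local} if
\begin{equation}\label{local}
A(\pi\epsilon_1,\pi\epsilon_2,\pi\epsilon_3)=K(p_1,p_2)\cdot(\epsilon_1\otimes\epsilon_2\otimes\epsilon_3)
\end{equation}
for a covariant tensor $K$ that is polynomial in the momenta. It has degree $N$ if it is multiplied by $t^N$ under $p_i\to tp_i$, $u_i\to t^{1/2}u_i$. The three particles are treated as distinguishable. Invariance under $-1\in\mathrm{Spin}(D,\C)$ forces the number of fermions to be even, which we assume from now on.

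The momenta span a totally null plane $P$. Choose a basis $p,q$ of $P$ with $q$ parallel to none of them. Then
\begin{equation}
p_i\propto p+z_i\,q,\qquad z_1,z_2,z_3\ \text{distinct}.
\end{equation}
Choose orthogonal null vectors $\bar p,\bar q$ dual to $p,q$, and let $W\cong\C^{D-4}$ be the orthogonal complement of these four vectors. By Witt's theorem $O(D,\C)$ is transitive on the non-collinear configurations. So is the Lorentz group, because a reflection in $W\neq0$ fixes the momenta. An amplitude is therefore the same as one form $A$, at fixed momenta, that is invariant under their stabilizer.

The stabilizer in $SO(D,\C)$ is an extension of $SO(W)$ by a unipotent group. It is connected, so it suffices to use its Lie algebra. With $(a\wedge b)v=a(b\cdot v)-b(a\cdot v)$, this algebra is $\Lambda^2P^\perp$, spanned by
\begin{equation}\label{stab}
w\wedge w',\qquad q\wedge w,\qquad p\wedge w,\qquad p\wedge q\qquad(w,w'\in W).
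\end{equation}

Identify $T_p$ with $\C q\oplus W\oplus\C\bar q$. Identify $T_{p_i}$ with $T_p$ by the Lorentz transformation $g_i$ that sends $p\to p_i$ and $q\to q$, fixes $W$ pointwise and preserves the span of $\bar p,\bar q$. Then $g_i^{-1}p\equiv-z_iq$ modulo $p$, while $p\wedge w$ and $p\wedge q$ act trivially on the states of momentum $p$. Hence the generators (\ref{stab}) act on particle $i$ as
\[
w\wedge w',\qquad q\wedge w,\qquad -z_i\,q\wedge w,\qquad 0 .
\]
The boost $p\wedge\bar p+q\wedge\bar q$ commutes with the $g_i$. Its finite form rescales $p_i\to tp_i$, $u_i\to t^{1/2}u_i$, and acts on the states by $t^h$, where $h=q\wedge\bar q$. Invariance under it says that the degree of $A$ is its eigenvalue under $h$ in the dual representation.

For $x\in\g$ let $x^{(i)}$ denote the action on the $i$th factor of $(R_\lambda\otimes R_\mu\otimes R_\nu)^*$. Put
\[
x[k]=\sum_{i=1}^3z_i^{\,k}\,x^{(i)},\qquad \uu=q\wedge W\subset\g .
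\]
We have shown that the amplitudes of degree $N$ are exactly the solutions of
\begin{equation}\label{eqs}
\left\{\begin{aligned}
&x[0]A=0&& (x\in so(W)\oplus\uu),\\
&x[1]A=0&& (x\in\uu),\\
&h[0]A=NA .
\end{aligned}\right.
\end{equation}
This is the stabilizer method of~\cite{KSD} applied to degenerate kinematics, and a covariant counterpart of the $so(D-4)$ light-cone formalism of~\cite{M05}. The point of the form (\ref{eqs}) is that the $x[k]$ are modes of a current algebra on the sphere of null directions in $P$.

\section{Gauge Invariant 3-Point Amplitudes in $D$ Dimensions}\label{sec:amp}

We first solve (\ref{eqs}) by hand when $\g$ is a sum of copies of $sl(2)$. That calculation is then used in the generic case. The last two subsections turn to polynomial expressions.

\subsection{Amplitudes in Five and Six Dimensions}\label{sec:sl2}

Let $E,H$ be generators of $sl(2)$ with $[H,E]=2E$, and let $V_a$ be the irreducible module of dimension $a+1$. We look for $A\in(V_{a_1}\otimes V_{a_2}\otimes V_{a_3})^*$ with
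\begin{equation}\label{sl2eq}
E[0]A=E[1]A=0,\qquad H[0]A=kA .
\end{equation}
Write $y_i$ for the raising operator on the $i$th factor. Acting on the product of the lowest vectors identifies the tensor product with $\C[y_1,y_2,y_3]/(y_i^{a_i+1})$. The first two conditions say that $A$ is a linear form on the quotient by $\sum y_i$ and $\sum z_iy_i$. These relations give $y_i=(z_{i+1}-z_{i+2})\,y$, with nonzero coefficients, so the quotient is $\C[y]/(y^{1+\min a_i})$. The weight of $y^j$ is $2j-\sum a_i$. Therefore (\ref{sl2eq}) has one solution, up to scale, if
\begin{equation}\label{sl2sol}
k=a_1+a_2+a_3-2j,\qquad j=0,1,\dots,\min(a_1,a_2,a_3),
\end{equation}
and none otherwise. In particular a solution requires
\begin{equation}\label{sl2bound}
a_1,a_2,a_3\leq k .
\end{equation}
Condition (\ref{sl2sol}) can be rewritten as
\[
|a_1-a_2|\leq k-a_3\leq\min(a_1+a_2,\ 2k-a_1-a_2),\qquad a_1+a_2+k-a_3\ \text{even}.
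\]
This is the fusion rule of $\widehat{su}(2)_k$ for the weights $a_1,a_2,k-a_3$.

For $D=5$ we have $\uu=\C E$ and $H=2h$. So (\ref{eqs}) is (\ref{sl2eq}) with $a=2\lambda_1$ and $k=2N$. For $D=6$ we have $\g=sl(2)\oplus sl(2)$, and $\uu$ is spanned by the two raising operators. The Cartan generators are $H^\pm=h\pm h'$, where $h'$ spans $so(W)$. So (\ref{eqs}) factorizes into two copies of (\ref{sl2eq}), with $a^\pm=\lambda_1\pm\lambda_2$ and $k=N$. The map $a^\pm\to N-a^\pm$ is $\sigma$. This proves the bound and the first equality in (A) for $D=5,6$.

\subsection{The Generic Case}

Let $D\geq7$, so that $\g$ is simple. Choose the Cartan subalgebra so that the first entry of a weight is the eigenvalue of $h$. The raising operators of $\g$ are then those of $so(W)$ together with $\uu$. The highest root is $\theta=(1,1,0,\dots,0)$, its root vector $E_\theta$ lies in $\uu$, and $(\lambda,\theta)=L(\lambda)$.

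We claim that (\ref{eqs}) is equivalent to
\begin{equation}\label{hw}
A\ \text{is a highest vector of weight}\ (N,0,\dots,0),\qquad E_\theta[1]A=0 .
\end{equation}
Clearly (\ref{eqs}) implies (\ref{hw}). Conversely, (\ref{hw}) makes $A$ a highest vector of weight zero in a finite dimensional $so(W)$-module, so $A$ is $so(W)$-invariant. The set of $x\in\uu$ with $x[1]A=0$ is then an $so(W)$-submodule containing $E_\theta$. Since $\uu\cong W$ is irreducible for $\dim W\geq3$, this set is all of $\uu$.

Next we show that a solution $A\neq0$ requires $L(\lambda)\leq N$. Decompose the three modules under the $sl(2)$ of the root $\theta$. The component of $A$ in each product of three irreducible summands obeys (\ref{sl2eq}) with $k=N$. Let $B\subset R_\lambda^*$ be the span of the forms $A(\,\cdot\,,v_2,v_3)$. By (\ref{sl2bound}), $B$ lies in the sum of the summands with $a\leq N$. Every raising operator $x$ preserves $B$, because $x^{(1)}A=-(x^{(2)}+x^{(3)})A$. So $B$ contains the highest vector of $R_\lambda^*$, whose weight under this $sl(2)$ is $L(\lambda)$. Hence $L(\lambda)\leq N$, and likewise for $\mu$ and $\nu$. For $N=0$ only the constant amplitude of three scalars remains, so we take $N\geq1$.

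We now use Theorem~2.10 of~\cite{FSV}; see also Proposition~2.3 and \S1.6 of~\cite{Beau}. After dualizing and applying the longest Weyl element it reads as follows.
\begin{quote}
Let $\g$ be simple, $k$ a positive integer, and $\Lambda_1,\dots,\Lambda_4$ dominant integral weights with $(\Lambda_i,\theta)\leq k$. Place them at $z_1,z_2,z_3,\infty$ on the sphere. The space of conformal blocks of level $k$ is isomorphic to the space of highest vectors of weight $\Lambda_4$ in $(R_{\Lambda_1}\otimes R_{\Lambda_2}\otimes R_{\Lambda_3})^*$ that are annihilated by $E_\theta[1]^{\,k-(\Lambda_4,\theta)+1}$.
\end{quote}
Take $k=N$ and $\Lambda_4=J\equiv(N,0,\dots,0)$. The exponent equals one, and the conditions become exactly (\ref{hw}). Thus
\begin{equation}\label{blocks}
\{\text{amplitudes of degree }N\}\cong
\{\text{conformal blocks of level $N$ with weights }\lambda,\mu,\nu,J\}.
\end{equation}

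The weight $J$ is the vector simple current of $\widehat{so}(D-2)_N$. The associated symmetry of the affine Dynkin diagram exchanges the labels $N-\lambda_1-\lambda_2$ and $\lambda_1-\lambda_2$, and for even $D$ also the two spinor labels. This is the map $\sigma$ of (\ref{sigma}). It obeys the standard relations~\cite{FG,DMS}
\begin{equation}\label{current}
J\times\nu=\sigma(\nu),\qquad S_{\sigma(\nu)\kappa}=(-1)^{2\kappa_1}S_{\nu\kappa},
\end{equation}
which hold for $D=5,6$ as well. By factorization~\cite{TUY} the dimension of (\ref{blocks}) is
\[
\sum_\kappa\mathcal N^{(N)}_{\lambda\mu\kappa}\,\mathcal N^{(N)}_{\kappa^*\nu J}
=\mathcal N^{(N)}_{\lambda\,\mu\,\sigma(\nu)} .
\]
The Verlinde formula~\cite{Beau,DMS} and (\ref{current}) give the second equality in (\ref{main}), which is symmetric in the three particles. This completes the proof of (A).

\subsection{Locality}

So far nothing has been assumed about the amplitude near collinear momenta. Statement (B) is that every solution of (\ref{eqs}) nevertheless has the form (\ref{local}). The reason is that the collinear configurations have codimension at least two when $D\geq5$, which leaves no room for a pole. The space of on-shell momenta and polarizations is singular, so this needs a proof, which is given in the Appendix.

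In $D=4$ the codimension is one and $\uu=0$. Lorentz invariance then allows any three helicities, with $|N|$ equal to the absolute value of their sum. It was found in~\cite{SXC} that a local amplitude of bosons with spins $s_i$ requires $N\geq\max(s_1,s_2,s_3)$. This is the level bound $L\leq N$. In 4 dimensions it is an extra condition imposed by locality, while for $D\geq5$ it follows from Lorentz invariance.

\subsection{Polynomial Ring for Any Number of Polarization Vectors}\label{sec:ring}

Give boson $i$ the polarization vectors $e_i^a$, $a=1,\dots,m_i$, with particle labels taken modulo 3. We regard
\[
X_i^a=e_i^a\cdot p_{i+1},\qquad e_i^a\cdot e_{i+1}^b
\]
as independent variables and determine all gauge invariant polynomials in them. The case $m_i=2$ is the problem studied in~\cite{SXC}.

Let $\alpha=(i,a)$ run over $m=m_1+m_2+m_3$ values. Define an antisymmetric matrix by $\Omega^{(i,a)(i+1,b)}=e_i^a\cdot e_{i+1}^b$. Its three diagonal blocks are auxiliary variables, to be removed at the end. Since $e_{i+1}^b\cdot p_i=-X_{i+1}^b$, the transformations (\ref{gauge}) leave $X$ fixed and act as
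\begin{equation}\label{dOmega}
\Omega^{\alpha\beta}\to\Omega^{\alpha\beta}+X^\alpha\xi^\beta-\xi^\alpha X^\beta .
\end{equation}
We let the diagonal blocks transform by the same rule. With Grassmann variables $\eta_\alpha$ put
\begin{equation}
X(\eta)=X^\alpha\eta_\alpha,\qquad
\Omega(\eta)=\tfrac12\Omega^{\alpha\beta}\eta_\alpha\eta_\beta,\qquad
\Psi(\eta)=X(\eta)\,e^{\Omega(\eta)} .
\end{equation}
Under (\ref{dOmega}) $\Omega(\eta)$ is shifted by $X(\eta)\xi(\eta)$, so $\Psi$ is invariant because $X(\eta)^2=0$. Its linear terms are the $X_i^a$, and the coefficient of $\eta_{1a}\eta_{2b}\eta_{3c}$ is $\YM(e_1^a,e_2^b,e_3^c)$.

We first show that the invariants of degree $N$ in $X$ are spanned by products of $N$ coefficients of $\Psi$. The $GL(m)$ character of $\C[X,\Omega]$ is
\[
\prod_\alpha(1-x_\alpha)^{-1}\prod_{\alpha<\beta}(1-x_\alpha x_\beta)^{-1}=\sum_\kappa s_\kappa(x)
\]
by Schur's identity~\cite[I.5, Example 4]{Mac}. So each polynomial irreducible representation occurs once. Let $\phi_k$ be the coefficient of $\eta_1\cdots\eta_k$ in $(1+X(\eta))e^{\Omega(\eta)}$. It is a nonzero highest vector of weight $(1^k)$. The monomials in $\phi_1,\dots,\phi_m$ are therefore all the highest vectors, up to scale.

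Such a monomial is invariant only if each factor is, because degrees in $\xi$ add. For odd $k$, $\phi_k$ is a coefficient of $\Psi$. For even $k$ it changes by the coefficient of $\eta_1\cdots\eta_k$ in $X(\eta)\xi(\eta)e^{\Omega(\eta)}$, which is nonzero. The invariants form a $GL(m)$-submodule, so they are generated under $GL(m)$ by products of the odd $\phi_k$. Each coefficient of $\Psi$ is linear in $X$, and the assertion follows.

Now take $N$ copies $\eta^I_\alpha$ of the Grassmann variables, write $\eta_\alpha\cdot\eta_\beta=\sum_I\eta^I_\alpha\eta^I_\beta$, and define
\begin{equation}\label{G}
G_N=\Psi(\eta^1)\cdots\Psi(\eta^N)
=X(\eta^1)\cdots X(\eta^N)\,\exp\!\big(\tfrac12\Omega^{\alpha\beta}\,\eta_\alpha\cdot\eta_\beta\big).
\end{equation}
The group $O(N)$ acts on the index $I$. The function $G_N$ takes values in the subspace $\Lambda_{\det}$ of the Grassmann algebra that transforms by the determinant.

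Expanded in the $\eta$'s, the coefficients of $G_N$ span the invariants of degree $N$, as we have just seen. Expanded in $X$ and $\Omega$, its coefficients are nonzero multiples of
\[
\varepsilon_{I_1\dots I_N}\,\eta^{I_1}_{\alpha_1}\cdots\eta^{I_N}_{\alpha_N}\prod_j(\eta_{\beta_j}\cdot\eta_{\gamma_j}) .
\]
These span $\Lambda_{\det}$ by the first fundamental theorem for the orthogonal group~\cite{Weyl}. The two facts show that
\begin{equation}\label{explicit}
\tau\ \longmapsto\ A_\tau=\tau(G_N)
\end{equation}
is respectively surjective and injective, as a map from $\Lambda_{\det}^*$ to the invariants of degree $N$.

It remains to remove the auxiliary variables. We have
\[
\frac{\partial A_\tau}{\partial\Omega^{(i,a)(i,b)}}=\tau\big((\eta_{ia}\cdot\eta_{ib})\,G_N\big).
\]
By the injectivity of (\ref{explicit}), this vanishes exactly when $\tau$ vanishes on $(\eta_{ia}\cdot\eta_{ib})\Lambda_{\det}$. So the allowed $\tau$ are the linear forms on the determinant part of the Grassmann algebra modulo all the traces $\eta_{ia}\cdot\eta_{ib}$.

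By the skew Cauchy formula~\cite{Howe}, the Grassmann algebra of particle $i$ is $\bigoplus_\lambda\mathbb S_\lambda(\C^{m_i})\otimes\mathbb S_{\lambda'}(\C^N)$, where $\mathbb S$ denotes a Schur module. Dividing by the traces replaces $\mathbb S_{\lambda'}(\C^N)$ by its traceless part $U_{\lambda'}$. The gauge invariant polynomials of degree $N$ therefore form
\begin{equation}\label{ring}
\bigoplus_{\lambda,\mu,\nu}\mathbb S_\lambda(\C^{m_1})\otimes\mathbb S_\mu(\C^{m_2})\otimes\mathbb S_\nu(\C^{m_3})
\otimes\big(U_{\lambda'}\otimes U_{\mu'}\otimes U_{\nu'}\otimes\det\big)^{O(N)} .
\end{equation}
The polynomials linear in the tensors (\ref{pol}) are the highest vectors for the three groups $GL(m_i)$. This proves (C).

The resulting recipe is short. Set the diagonal blocks of $\Omega$ to zero. Keep the terms of $G_N$ of degrees $\lambda_a,\mu_a,\nu_a$ in $\eta_{1a},\eta_{2a},\eta_{3a}$. Contract their $O(N)$ indices with a tensor from (\ref{ON}), the indices of $\eta_{1a}$ filling column $a$ of $\lambda'$, and similarly for the other particles. Note that $U_{\lambda'}\neq0$ exactly when $\lambda_1+\lambda_2\leq N$~\cite{Weyl}, which is again the level bound.

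Suppose finally that the numbers of rows obey
\begin{equation}\label{stable}
r_1+r_2+r_3\leq D-3,\qquad 2r_i<D-2 .
\end{equation}
The second condition excludes chiral tensors. By (B) every amplitude is an invariant polynomial in fewer than $D$ vectors, and hence a polynomial in their scalar products. These obey no further relations, since every complex symmetric matrix of that size is a Gram matrix. In the range (\ref{stable}), formula (\ref{explicit}) thus gives every amplitude exactly once. Outside it the amplitudes are the solutions of (\ref{eqs}), counted by (\ref{main}).

\section{Examples}\label{sec:ex}

We begin with the range of $N$. A fusion coefficient is at most the number of $\g$-invariants in the corresponding tensor product, and the eigenvalues of $h$ on $R_\lambda$ run from $-\lambda_1$ to $\lambda_1$. So $\lambda_1,\mu_1,N-\nu_1$ must obey the triangle inequalities, and so must the triples obtained by permuting the particles. With $(s_1,s_2,s_3)=(\lambda_1,\mu_1,\nu_1)$ we find
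\begin{equation}\label{range}
\max\Big\{\textstyle\sum_is_i-2\min_is_i,\ L(\lambda),\ L(\mu),\ L(\nu)\Big\}\leq N\leq\textstyle\sum_is_i .
\end{equation}
For symmetric tensors this is the range of~\cite{M05,SXC}. In that case $m_i=1$, the only coefficients of $\Psi$ are $X_1,X_2,X_3,\YM$, and Section~\ref{sec:ring} returns the known amplitudes.

Consider next low degrees. The weights with $L\leq1$ describe scalars, spinors and vectors. Those with $L=2$ are
\[
(1,1,\dots),\qquad(\tfrac32,\tfrac12,\dots,\pm\tfrac12),\qquad(2,0,\dots,0),
\]
for $D\geq6$; for $D=5$ the range $1<L\leq2$ contains spins $\frac32$ and $2$. An amplitude with $N\leq2$ can therefore involve only scalars, spinors, forms, gravitini and gravitons. No other particle occurs, whatever its partners and whether or not parity is conserved. A symmetric tensor of spin $s$ has $\sigma=0$ at level $N=s$, so
\begin{equation}
n_s\big(\lambda,\mu,(s)\big)=\begin{cases}1&\text{if }\mu=\lambda^*\text{ and }L(\lambda)\leq s,\\0&\text{otherwise.}\end{cases}
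\end{equation}
For $s=1,2$ this says that the minimal electromagnetic and gravitational couplings are unique and preserve the spin. In (\ref{main}) the photon and the graviton act as the unit of the fusion ring at levels 1 and 2.

For mixed symmetry it is convenient to use the Kac--Walton formula~\cite{DMS}. It writes $\mathcal N^{(N)}$ as an alternating sum of tensor product multiplicities over an orbit of the affine Weyl group. Let $D\geq7$, let $\sigma(\nu)=(a,b)$ be a diagram with at most two rows, and let $M(\kappa)$ be the multiplicity of $R_\kappa$ in $R_\lambda\otimes R_\mu$. Then
\begin{equation}\label{KW}
n_N=M(a,b)-M(N+1-b,\,N+1-a)+\cdots ,
\end{equation}
where the omitted weights have first entry at least $N+2$. They do not occur in the next two examples.

For three 2-forms, (\ref{KW}) reads $n_N=M(N-1,1)-M(N,2)$ with $N\geq2$, and
\[
(1,1)^{\otimes2}=(2,2)+(2,1,1)+(1^4)+(2)+(1,1)+(0).
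\]
The modification rules~\cite{King} give $(2,1,1)\to(2,1)$, $(1^4)\to(1)$ in $D=7$, and $(1^4)\to(1,1)$ in $D=8$. In $D=6$, condition (\ref{sl2sol}) has no solution for any choice of chiralities. Among all $D\geq6$ there are thus just two amplitudes: one with $N=3$ in $D=7$, and the Chern--Simons coupling $B\wedge dB\wedge dB$ in $D=8$. This extends the 4-dimensional vanishing result of~\cite{SXC}; compare~\cite{HK}.

For three fields of type $(2,1)$ we have $n_N=M(N-2,1)-M(N,3)$ with $N\geq3$, and
\begin{align*}
(2,1)^{\otimes2}={}&(4,2)+(4,1,1)+(3,3)+2(3,2,1)+(3,1^3)+(2,2,2)+(2,2,1,1)\\
&+(4)+3(3,1)+2(2,2)+3(2,1,1)+(1^4)+2(2)+2(1,1)+(0).
\end{align*}
The modifications that matter are $(2,1,1)\to(2,1)$, $(4,1,1)\to(4,1)$ in $D=7$, and $(1^4)\to(1,1)$, $(3,1^3)\to(3,1)$ in $D=8$. In $D=6$ we use (\ref{sl2sol}) with $(a^+,a^-)=(3,1)$ or $(1,3)$ and sum over chiralities. The complete count is
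\[
\def\arraystretch{1.2}
\begin{array}{|c|cccc|}\hline
&N=3&N=4&N=5&N=6\\\hline
D=6&2&0&6&0\\
D=7&1&3&3&1\\
D=8&2&0&4&0\\
D\geq9&1&0&3&0\\\hline
\end{array}
\]
The first entry of the last row can be checked independently from (\ref{ON}). For $O(3)$ the module $U_{(2,1)}$ has spin 2, and three such modules have one rotation invariant. The element $-1$ acts on it as $(-1)^9$, which equals the determinant as required.

Finally take three fields of type $(2,1^{j-1})$ with $j\geq2$ even. For $N=3$ the module $U_{(j,1)}$ has spin $j$, and the same argument gives exactly one amplitude for $D\geq3j+3$. It contains $3(j+1)$ polarization vectors. The invariants $X$, $\YM$ and $\beta$ of~\cite{SXC} contain $1$, $3$ and $2$ polarization vectors per momentum, so a product of degree 3 contains at most nine. For $j\geq4$ these amplitudes lie outside the ring that such invariants generate.

\section{Conclusion and Discussion}\label{sec:con}

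Three massless momenta are three points on a sphere of null directions. We have shown that for $D\geq5$ their amplitudes are conformal blocks on this sphere, with the degree in the momenta as the level. This gives the count (\ref{main}) for all finite spins, both statistics and both parities. All these amplitudes are local, and for bosons in large dimension they are given explicitly by (\ref{explicit}).

The results concern on-shell amplitudes of distinguishable particles. We have not constructed off-shell completions or imposed consistency at four points. Identical particles require a further symmetrization. Statement (B) refers to potentials with at most $\ell$ rows. It makes no claim about dual potentials with taller columns, which can admit fewer local couplings, as the 2-form in 4 dimensions shows~\cite{SXC}.

It would be interesting to know whether a similar fusion rule counts the 3-point functions of conserved currents of any symmetry type in $D-1$ dimensions. A general basis for four-dimensional conformal theories was recently given in~\cite{HP}.

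\section{Appendix}

In this Appendix we prove (B). Let $\mathcal O$ be the polynomial ring in the components of $p_1,p_2$ and of the $e_i^a$, $a\leq r_i$, with $p_3=-p_1-p_2$. Let $Z$ be the variety defined by
\begin{equation}\label{Z}
p_1^2=p_2^2=p_1\cdot p_2=0,\qquad p_i\cdot e_i^a=0,\qquad e_i^a\cdot e_i^b=0\quad(a\leq b),
\end{equation}
and let $Z'\subset Z$ be the locus $p_1\wedge p_2=0$.

For three bosons put $F=\mathcal O$. If there are fermions, call them 1 and 2, and let $F$ be the free $\mathcal O$-module of expressions bilinear in $u_1,u_2$. Let $\mathcal M$ be the quotient of $F$ by the equations (\ref{Z}) and the two Dirac equations. Its elements are the polynomials taken on shell. We must show that an amplitude, which is defined only outside $Z'$, comes from an element of $\mathcal M$.

We begin by counting dimensions. Consider $r$ mutually orthogonal null vectors in $\C^k$, with $2r\leq k$. Those spanning a $j$-dimensional subspace form a set of dimension
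\[
j(k-j)-\tfrac12j(j+1)+jr .
\]
Raising $j$ by one changes this by $k+r-3j-2$, which is positive for $j<r$. The dimension of the whole set is therefore $kr-\frac12r(r+1)$.

Apply this to $T_{p_i}$, which is allowed because $2r_i\leq D-2$, and add the components along $p_i$. For $p_i\neq0$ the vectors $e_i^a$ then form a set of dimension
\[
d_i=(D-1)r_i-\tfrac12r_i(r_i+1).
\]
For $p_i=0$ we apply it to $\C^D$ and get $d_i+r_i$. Writing $d=d_1+d_2+d_3$, the strata of $Z$ have the following dimensions:
\[
\def\arraystretch{1.2}
\begin{array}{|l|l|l|}\hline
\text{Momenta}&\text{Dimension}&\text{Codimension in }Z\\\hline
\text{not collinear}&2D-3+d&0\\
\text{collinear, all nonzero}&D+d&D-3\\
\text{only $p_i$ zero}&D-1+d+r_i&D-2-r_i\\
\text{all zero}&d+r_1+r_2+r_3&2D-3-r_1-r_2-r_3\\\hline
\end{array}
\]
For $D\geq5$ and $r_i\leq\lfloor(D-2)/2\rfloor$ the last three codimensions are at least 2. Hence
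\begin{equation}\label{codim}
\dim Z=2D-3+d,\qquad\dim Z'\leq\dim Z-2 .
\end{equation}
The first number equals the number of variables minus the number of equations (\ref{Z}). Every component of $Z$ therefore has this dimension, and $Z\setminus Z'$ is dense in $Z$.

Next we show that $\mathcal M$ is a Cohen--Macaulay module. Let $\mathcal M_0$ be the quotient of $F$ by the Dirac equations alone. For bosons $\mathcal M_0=\mathcal O$, which is Cohen--Macaulay. For fermions, the matrix $\gamma\cdot p$ squares to $p^2$, so it is injective over $\C[p]$. Its cokernel has a free resolution of length one, is annihilated by $p^2$, and has the light cone as its support. Now $\mathcal M_0$ is the tensor product over $\C$ of two such cokernels with $\C[e]$. It has a free resolution of length two and support of codimension two. By the Auslander--Buchsbaum formula it is Cohen--Macaulay.

In both cases the remaining equations in (\ref{Z}) are homogeneous, and by (\ref{codim}) they lower the dimension of the support by their number. They thus form a regular sequence on $\mathcal M_0$, and $\mathcal M$ is Cohen--Macaulay with support $Z$~\cite[\S2.1]{BH}.

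For such a module the depth along a closed subset equals the codimension of that subset in the support~\cite[\S2.1]{BH}. By (\ref{codim}) the depth along $Z'$ is at least 2. The local cohomology groups $H^0_{Z'}(\mathcal M)$ and $H^1_{Z'}(\mathcal M)$ then vanish, which means that the restriction map
\begin{equation}\label{Hartogs}
\mathcal M\longrightarrow\Gamma(Z\setminus Z',\mathcal M)
\end{equation}
is bijective~\cite[Exercises III.2.3, III.3.3, III.3.4]{Hart}.

Now let $A$ be an amplitude of degree $N$. The first three equations in (\ref{Z}) have independent differentials at non-collinear momenta, and so define a smooth variety there. Over it the transverse vectors and the solutions of the Dirac equations form vector bundles. The function $A(\pi\epsilon_1,\pi\epsilon_2,\pi\epsilon_3)$ is polynomial on each fibre of their sum. It is regular on the total space, because it is Lorentz invariant and the base is a single orbit. Imposing $e_i^a\cdot e_i^b=0$ turns it into a section of $\mathcal M$ over $Z\setminus Z'$. By (\ref{Hartogs}) this section is the restriction of a unique element of $\mathcal M$.

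It remains to choose a covariant representative. The reductive group
\[
\mathrm{Spin}(D,\C)\times GL(r_1)\times GL(r_2)\times GL(r_3)\times\C^* ,
\]
whose last factor rescales the momenta, acts on the finite dimensional graded pieces of $F$ and $\mathcal M$. It commutes with (\ref{Hartogs}), and the surjection $F\to\mathcal M$ has an equivariant splitting. We obtain a polynomial in $F$ that equals $A$ on shell and has the same transformation properties.

This polynomial is Lorentz invariant. Its degree in the momenta is $N$, or $N-1$ if there are fermions. For each $GL(r_i)$ it is a highest vector whose weight is the diagram of particle $i$. By the Cauchy decomposition~\cite{Howe}, the polynomials in $e^1,\dots,e^r$ with this last property are exactly the linear functions of $\bigotimes_j(e^1\wedge\dots\wedge e^{c_j})$. The polynomial therefore has the form (\ref{local}), which proves (B).

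\begin{thebibliography}{99}

\bibitem{Weinberg} S.~Weinberg, Phys.\ Rev.\ \textbf{135} (1964) B1049.

\bibitem{BBB} A.~K.~H.~Bengtsson, I.~Bengtsson and L.~Brink, Nucl.\ Phys.\ B \textbf{227} (1983) 31; A.~K.~H.~Bengtsson, I.~Bengtsson and N.~Linden, Class.\ Quant.\ Grav.\ \textbf{4} (1987) 1333.

\bibitem{BC} P.~Benincasa and F.~Cachazo, \emph{Consistency conditions on the S-matrix of massless particles}, arXiv:0705.4305.

\bibitem{M05} R.~R.~Metsaev, \emph{Cubic interaction vertices for massive and massless higher spin fields}, hep-th/0512342; see also hep-th/9705048.

\bibitem{M07} R.~R.~Metsaev, \emph{Cubic interaction vertices for fermionic and bosonic arbitrary spin fields}, arXiv:0712.3526.

\bibitem{BBvD} F.~A.~Berends, G.~J.~H.~Burgers and H.~van Dam, Nucl.\ Phys.\ B \textbf{260} (1985) 295.

\bibitem{MMR} R.~Manvelyan, K.~Mkrtchyan and W.~R\"uhl, \emph{General trilinear interaction for arbitrary even higher spin gauge fields}, arXiv:1003.2877.

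\bibitem{ST} A.~Sagnotti and M.~Taronna, \emph{String lessons for higher-spin interactions}, arXiv:1006.5242.

\bibitem{M12} R.~R.~Metsaev, \emph{BRST-BV approach to cubic interaction vertices for massive and massless higher-spin fields}, arXiv:1205.3131.

\bibitem{HK} M.~Henneaux and B.~Knaepen, \emph{All consistent interactions for exterior form gauge fields}, hep-th/9706119.

\bibitem{Resh} A.~A.~Reshetnyak, \emph{General Lagrangian formulations for mixed-antisymmetric tensor fields on flat backgrounds}, arXiv:2606.24008.

\bibitem{KSD} P.~Kravchuk and D.~Simmons-Duffin, \emph{Counting conformal correlators}, arXiv:1612.08987.

\bibitem{SXC} Z.~Sun, H.~Xu and Y.-K.~E.~Cheung, \emph{On-shell gauge invariant three-point amplitudes}, arXiv:1705.08835.

\bibitem{CJM} E.~Conde, E.~Joung and K.~Mkrtchyan, \emph{Spinor-helicity three-point amplitudes from local cubic interactions}, arXiv:1605.07402.

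\bibitem{PS} D.~Ponomarev and E.~D.~Skvortsov, \emph{Light-front higher-spin theories in flat space}, arXiv:1609.04655.

\bibitem{FSV} B.~Feigin, V.~Schechtman and A.~Varchenko, \emph{On algebraic equations satisfied by hypergeometric correlators in WZW models II}, Commun.\ Math.\ Phys.\ \textbf{170} (1995) 219, hep-th/9407010.

\bibitem{Weyl} H.~Weyl, \emph{The Classical Groups}, Princeton University Press (1946).

\bibitem{Howe} R.~Howe, \emph{Perspectives on invariant theory}, Israel Math.\ Conf.\ Proc.\ \textbf{8} (1995) 1.

\bibitem{Beau} A.~Beauville, \emph{Conformal blocks, fusion rules and the Verlinde formula}, alg-geom/9405001.

\bibitem{FG} J.~Fuchs and D.~Gepner, Nucl.\ Phys.\ B \textbf{294} (1987) 30.

\bibitem{DMS} P.~Di Francesco, P.~Mathieu and D.~S\'en\'echal, \emph{Conformal Field Theory}, Springer (1997), Chapters 14 and 16.

\bibitem{TUY} A.~Tsuchiya, K.~Ueno and Y.~Yamada, Adv.\ Stud.\ Pure Math.\ \textbf{19} (1989) 459.

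\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press (1995).

\bibitem{King} R.~C.~King, J.\ Math.\ Phys.\ \textbf{12} (1971) 1588.

\bibitem{HP} P.~Heslop and H.~Puerta Ramisa, \emph{A compact formula for conserved three-point tensor structures in 4D CFT}, arXiv:2512.14618.

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay Rings}, Cambridge University Press (1993).

\bibitem{Hart} R.~Hartshorne, \emph{Algebraic Geometry}, Springer (1977).

\end{thebibliography}

\end{document}
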